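# A one-formula counterexample to the topological Pach theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bárány, Meshulam, Nevo and Tancer proved that Pach's selection theorem fails for continuous maps. We give a half-page proof that uses one union bound and one formula. It gives the best known order of magnitude, due to Bukh and Hubard, for all $n$ and with a smaller constant. It also gives a stronger conclusion: the simplices in question do not even intersect pairwise.

## 1. Known results and what is new

Let $V_0,\dots,V_d$ be disjoint $n$-element sets, and let $X=V_0*\dots*V_d$ be their join. The *facets* of $X$ are the $d$-simplices with one vertex in each $V_i$.

The *topological Pach number* $\tau(d,n)$ is the largest $m$ with the following property. For every continuous map $f\colon X\to\mathbb R^d$ there are $m$-element sets $Z_i\subset V_i$ such that the images of all facets of $Z_0*\dots*Z_d$ have a common point.

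For affine maps, Pach [5] proved that $m$ can be taken linear in $n$. The main theorem of Bárány, Meshulam, Nevo and Tancer says that this fails for continuous maps when $d\ge2$.

**Theorem A** ([1, Theorem 1.2]). *For $d\ge1$ there is a constant $c_2(d)=O(d)$ such that $\tau(d,n)\le c_2(d)\,n^{1/d}$ for all $n\ge(2d)^d$.*

Bukh and Hubard [2] improved this to $\tau(d,n)\le30(\ln n)^{1/(d-1)}$ for $d\ge2$ and sufficiently large $n$. To my knowledge, theirs is both the best previous bound and the simplest previous proof.

In the other direction, [1] shows that $\tau(d,n)=\Omega_d((\log n)^{1/d})$, and [2] shows that $\tau(2,n)=\Omega(\log n)$. Bukh and Hubard remark that a hypergraph version of Nikiforov's blow-up theorem would make their exponent $1/(d-1)$ optimal for all $d\ge2$. A recent preprint of Mubayi [4] gives such a version. This note concerns only the upper bound.

We prove the following, without relying on any cited result.

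**Theorem 1.** *Let $d,n\ge2$ and $k=\lceil(d\log_2n)^{1/(d-1)}\rceil$. There is a piecewise linear map $f\colon X\to\mathbb R^d$ such that, for all $2k$-element sets $Z_i\subset V_i$, some two facets of $Z_0*\dots*Z_d$ have disjoint images.*

**Corollary 2.** *For all $d,n\ge2$,*
$$\tau(d,n)\le5(\log_2n)^{1/(d-1)}\le10\,n^{1/d}.$$
*Hence Theorem A holds with the absolute constant $c_2(d)=10$.*

The main contribution is the simplicity of the proof, which Section 3 compares with the earlier ones. The statement also improves on those of [1] and [2]. It finds two disjoint images rather than only an empty total intersection, it has smaller constants, and it does not need $n$ to be large.

## 2. The proof

Label the vertices of each $V_i$ by $[n]=\{1,\dots,n\}$. A facet of $X$ is then a tuple $v=(v_0,\dots,v_d)\in[n]^{d+1}$. Write $(t,v)$ for the point of this facet with barycentric coordinates $t=(t_0,\dots,t_d)$. A continuous formula in $(t,v)$ defines a continuous map on $X$ provided that it does not depend on $v_i$ when $t_i=0$.

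### Proof of Theorem 1

**Step 1: a colouring.** There is a function $c\colon[n]^d\to\{1,n\}$ that takes both values on every product of $d$ subsets of $[n]$ of size $k$.

Indeed, choose the values of $c$ by independent fair coin tosses. Since $k^d\ge kd\log_2n$ and $k\ge2$, the probability that $c$ is constant on some such product is at most
$$\binom nk^{d}\,2^{1-k^d}\le\frac{n^{kd}}{(k!)^d}\cdot\frac{2}{n^{kd}}<1 .$$

**Step 2: the map.** Given $t$, put
$$\lambda=\min(t_1,\dots,t_d),\qquad s_0=t_0+d\lambda,\qquad s_i=t_i-\lambda\quad(1\le i\le d).$$
The numbers $s_0,\dots,s_d$ are nonnegative and sum to $1$. Define
$$f(t,v)=\Bigl(t_1-t_d,\ \dots,\ t_{d-1}-t_d,\ \ \sum_{i=0}^d s_iv_i+d\lambda\bigl(c(v_1,\dots,v_d)-v_0\bigr)\Bigr),$$
and call the last coordinate $h(t,v)$.

The coefficient of $v_0$ in $h$ is $s_0-d\lambda=t_0$, so $h$ does not depend on $v_0$ when $t_0=0$. If $t_i=0$ for some $i\ge1$, then $\lambda=s_i=0$, so $h$ does not depend on $v_i$. Thus $f$ is a continuous, piecewise linear map on $X$.

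The first $d-1$ coordinates of $f(t,v)$ determine the vector $s$, because $s_i=\max_{1\le j\le d}(t_i-t_j)$ for $i\ge1$, and $s_0=1-s_1-\dots-s_d$.

**Step 3: two disjoint facets.** Split each $Z_i$ into its $k$ smallest and its $k$ largest elements. By Step 1, there is a facet $a$ with all vertices in the lower halves and $c(a_1,\dots,a_d)=1$. Likewise, there is a facet $b$ with all vertices in the upper halves and $c(b_1,\dots,b_d)=n$.

Suppose that $f(t,a)=f(t',b)$. Then $t$ and $t'$ give the same vector $s$. Since $1-a_0\le0\le n-b_0$, and $a_i<b_i$ for every $i$, we get
$$h(t,a)\ \le\ \sum_{i=0}^d s_ia_i\ <\ \sum_{i=0}^d s_ib_i\ \le\ h(t',b).$$
This is a contradiction, so $a$ and $b$ have disjoint images. ∎

### Proof of Corollary 2

Theorem 1 gives $\tau(d,n)\le2k-1$. Put $L=(\log_2n)^{1/(d-1)}\ge1$. Since $d^{1/(d-1)}\le2$, we have $2k-1\le4L+1\le5L$. Also $\log_2n=d\log_2(n^{1/d})\le d\,n^{1/d}$, so $L\le2n^{1/d}$. The remaining case $d=1$ of Theorem A follows from the trivial bound $\tau(1,n)\le n$. ∎

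## 3. The picture, and comparison with earlier proofs

For $d=2$, the map places $V_2,V_0,V_1$ on the vertical lines $x=-1,0,1$ respectively, with the vertex labelled $j$ at height $j$. Edges that meet $V_0$ are straight. Each edge $v_1v_2$ is bent so that it crosses the middle line at the very bottom or the very top, according to a coin toss.

The triangle $v_0v_1v_2$ therefore lies weakly below or weakly above the path $v_2v_0v_1$. A triangle below a low path cannot meet a triangle above a high path. In higher dimensions, the path becomes the graph of the function $s\mapsto\sum s_iv_i$.

The idea of pushing $(d-1)$-faces up or down according to a random colouring is due to Bukh and Hubard [2]. Step 1 is Erdős's union bound for Ramsey numbers [3]. What is new is to push just *one* $(d-1)$-face of each facet, and to stack the remaining faces monotonically. This removes three parts of the proof in [2].

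1. **The clique lemma.** In [2] one needs facets in which all $d+1$ boundary faces have the same colour. These events are dependent, and they are handled with the Bollobás–Thomason form of the Loomis–Whitney inequality. Here we need only that $k^d$ independent coins do not all agree.

2. **The deformation and extension.** In [2] the map is built by placing the vertices generically in a hyperplane, deforming the $(d-1)$-skeleton, and extending over the facets. Here it is a single formula.

3. **The general position argument.** In [2] an upward facet and a downward facet may still meet inside the hyperplane. This case is treated by a general position argument and the deletion of $O(d^2)$ exceptional vertices. Here a strict inequality separates the two facets, so there is no exceptional case.

The original proof [1] uses the order complex of the subspace lattice of $\mathbb F_q^{d+1}$, an extension over skeleta, a generic map, an expansion estimate for point–hyperplane incidences, and Bertrand's postulate. None of these is needed here.

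## Appendix: maps of the whole simplex

This appendix is not needed for Theorem A. The proof overview in [1] notes an additional property of the map constructed there. It is defined on a whole simplex, and it works for all choices of disjoint $n$-sets $V_i$ of vertices at once.

For completeness we recover this too. The argument follows the scheme of [2] more closely, with a Latin square in place of Loomis–Whitney and a formula in place of general position.

**Proposition 3.** *Let $N>d\ge2$ and $r=\lceil24(\ln N)^{1/(d-1)}\rceil$. Let $\Delta$ be the simplex with vertex set $[N]$. There is a continuous map $g\colon\Delta\to\mathbb R^d$ such that, for all disjoint sets $Z_0,\dots,Z_d\subset[N]$ of size $r+d-1$, the images of the facets of $Z_0*\dots*Z_d$ have no common point.*

For $N=(d+1)n$ we have $\ln N\le dN^{1/d}\le2d\,n^{1/d}$. Since $2d\le4^{d-1}$, this gives $r+d-1\le96\,n^{1/d}+d$, which is within the bound $O(d)\,n^{1/d}$ of [1].

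*Proof.* Give each $d$-element set $\rho\subset[N]$ an independent uniform sign $\chi(\rho)=\pm1$. Call a $d$-simplex *positive* if all its $d$-element subsets have sign $+1$, and *negative* if they all have sign $-1$.

Given disjoint $r$-sets $B_0,\dots,B_d$, identify each with $\mathbb Z/r$. There are $r^d$ facets of $B_0*\dots*B_d$ whose vertices sum to zero, and no two of them share $d$ vertices. So the probability that this join lacks a positive facet or lacks a negative facet is at most
$$2\exp(-r^d/2^{d+1})\le2N^{-r(d+1)},$$
where we used $24^{d-1}\ge(d+1)2^{d+1}$. There are at most $\binom Nr^{d+1}<\frac12N^{r(d+1)}$ such joins. We may therefore fix $\chi$ so that each of them has facets of both kinds.

For $x\in\Delta$, let $x_{(1)}\ge x_{(2)}\ge\cdots$ be its barycentric coordinates $x_1,\dots,x_N$ in decreasing order. Put
$$g(x)=\Bigl(x_{(1)},\ \dots,\ x_{(d-2)},\ \ \max_{j\in[N]}jx_j,\ \ \sum_\rho\chi(\rho)\prod_{j\in\rho}x_j\Bigr).$$

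Suppose that $u$ lies in the image of every facet of $Z_0*\dots*Z_d$. The last coordinate of $g$ is nonnegative on positive facets and nonpositive on negative ones, so $u_d=0$.

If $x$ lies in a positive facet and $g(x)=u$, then $x$ has at most $d-1$ nonzero coordinates. These all belong to the set
$$W=\{u_1,\dots,u_{d-2},\ 1-u_1-\dots-u_{d-2}\}\setminus\{0\},$$
where $W=\{1\}$ if $d=2$. A vertex $j$ that maximises $jx_j$ has $x_j>0$. It therefore belongs both to this facet and to $Q=\{u_{d-1}/w:w\in W\}$.

Thus every positive facet of $Z_0*\dots*Z_d$ has a vertex in $Q$. But $|Q|\le d-1$, so the sets $Z_i\setminus Q$ have at least $r$ elements each and still span a positive facet. This is a contradiction. ∎

## References

[1] I. Bárány, R. Meshulam, E. Nevo and M. Tancer, *Pach's selection theorem does not admit a topological extension*, Discrete Comput. Geom. 60 (2018), 420–429. arXiv:1610.05053.

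[2] B. Bukh and A. Hubard, *On a topological version of Pach's overlap theorem*, Bull. London Math. Soc. 52 (2020). arXiv:1708.04350.

[3] P. Erdős, *Some remarks on the theory of graphs*, Bull. Amer. Math. Soc. 53 (1947), 292–294.

[4] D. Mubayi, *Large blow-ups of uniform hypergraphs*, preprint (2026). arXiv:2611.33108.

[5] J. Pach, *A Tverberg-type result on multicolored simplices*, Comput. Geom. 10 (1998), 71–76.
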